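# Ground states and positive solutions of Schrödinger systems with K-wise interaction, for all positive couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cooperative Schrödinger system with $K$-wise interaction of Giaretto and Soave in the whole range $2<Kq<2^*$, including the singular range $q<1$. Positive ground states exist exactly when the coupling $\beta$ is at least their threshold $\bar\beta$. We prove a strengthened form of their numerically conjectured lower bound for $\bar\beta$. We then show that a least energy positive solution exists for all coefficients and all $\beta>0$ if and only if $2/q$ is not an integer. We also find the exact number of positive solutions for small $\beta$, and a lower bound for large $\beta$.

## 1. Introduction

Let $d\ge1$, $K\ge3$, $\lambda_i,\mu_i,\beta>0$ and
$$2<p:=Kq<2^*,$$
where $2^*=2d/(d-2)$ if $d\ge3$ and $2^*=\infty$ otherwise. Put $\Pi(u)=\prod_j|u_j|^q$ and $g_i(u)=\Pi(u)/u_i$, with $g_i(u)=0$ where $u_i=0$. We study
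$$-\Delta u_i+\lambda_iu_i=\mu_i|u_i|^{p-2}u_i+\beta g_i(u)\quad\text{in }\mathbb R^d,\qquad i\in[K]:=\{1,\dots,K\}.\tag{1}$$
A *solution* is a function $u\in H:=H^1(\mathbb R^d;\mathbb R^K)$ such that, for all $\varphi\in H^1$, $g_i(u)\varphi$ is integrable and the weak form of (1) holds. It is *positive* if all $u_i>0$.

We write $|\cdot|_r$ for the $L^r$ norm and $|u|$ for the pointwise Euclidean norm. Set
$$\|v\|_i^2=\langle v,v\rangle_i=\int|\nabla v|^2+\lambda_iv^2,\qquad \|u\|^2=\sum_i\|u_i\|_i^2,$$
$$\Gamma_\beta(u)=\sum_i\mu_i|u_i|_p^p+K\beta\int\Pi(u),\qquad I(u)=\tfrac12\|u\|^2-\tfrac1p\Gamma_\beta(u).$$
Nonzero solutions, and solutions with no zero component, lie respectively in
$$\mathcal N_\beta=\{u\ne0:\|u\|^2=\Gamma_\beta(u)\},\qquad 
\mathcal M_\beta=\Big\{u:\ u_i\neq0,\ \|u_i\|_i^2=\mu_i|u_i|_p^p+\beta\int\Pi(u)\ \ \forall i\Big\}.$$
A *ground state* is a minimizer of $I$ on $\mathcal N_\beta$; we will see that it is a solution. A *least energy positive solution* minimizes $I$ among all positive solutions.

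Let $w_i\in H^1$ be the positive radial solution of $-\Delta w+\lambda_iw=\mu_iw^{p-1}$. Put
$$\gamma_0=\max_i\|w_i\|_i^{2-p},\qquad R(u)=\frac{\gamma_0\|u\|^p-\Gamma_0(u)}{K\int\Pi(u)},\qquad \bar\beta=\inf_{\Pi(u)\not\equiv0}R(u).$$

### Previous results

Giaretto and Soave [GS] proved the following for $q\ge1$.

- One has $\bar\beta>0$. Ground states have one nonzero component if $\beta<\bar\beta$, and are positive up to signs if $\beta>\bar\beta$.
- If $q>2$, a positive ground state exists at $\beta=\bar\beta$.
- If $q\ge2$ and $\beta$ is below an explicit constant, a least energy positive solution exists and minimizes $I$ on the radial part of $\mathcal M_\beta$.

Their numerics suggested $\bar\beta\ge(K^{p/2-1}-1)(\prod\mu_i)^{1/K}$. They left open the threshold case for $q\le2$, small couplings for $1\le q<2$, minimization on all of $\mathcal M_\beta$, and the range $q<1$. Intermediate couplings are not covered.

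Fan, Giaretto and Soave [FGS] study the critical case $p=2^*$. When $\lambda_1=\dots=\lambda_K$, they construct positive solutions with proportional components, and note that the construction extends to (1). It works for all $\beta>0$ if $1<q<2$, and outside an interval of couplings if $q\in\{1,2\}$. They leave open what happens in that interval.

### New results

**Theorem A (ground states).** A ground state exists for every $\beta>0$.

(a) If $\beta<\bar\beta$, every ground state has exactly one nonzero component. If $\beta>\bar\beta$, every ground state is a positive radial solution, up to signs and a translation.

(b) $\bar\beta>0$ if and only if $(K-1)q\ge2$. In that case a positive ground state also exists at $\beta=\bar\beta$.

(c) Let $(K-1)q\ge2$, $\alpha=\frac p2-\frac{d(p-2)}4$ and $M=\max_i\mu_i\lambda_i^{-\alpha}$. Let the subscripts $A$ and $G$ denote arithmetic and geometric means. Then
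$$(K^{p/2-1}-1)\mu_G\le(K^{p/2-1}-1)M\lambda_G^\alpha\le\bar\beta\le K^{p/2-1}M\lambda_A^\alpha-\mu_A .$$
Moreover, $\bar\beta=(K^{p/2-1}-1)\mu_G$ if and only if the $\lambda_i$ are all equal and the $\mu_i$ are all equal.

For $T\subset[K]$, let $W^T$ have components $0$ for $i\in T$ and $w_i$ for $i\notin T$. Put $\beta_T=0$ if $|T|q<2$, $\beta_T=\infty$ if $|T|q>2$, and
$$\beta_T=\inf_{\varphi_i\in H^1\setminus\{0\}}\frac{\prod_{i\in T}\|\varphi_i\|_i^q}{\int\prod_{j\notin T}w_j^q\prod_{i\in T}|\varphi_i|^q}\in(0,\infty)\qquad\text{if }|T|q=2.$$
Let $\nu(\beta)$ be the number of sets $T$ with $|T|q=2$ and $\beta_T<\beta$. Let $m$ be the largest integer with $mq<2$, so that $0\le m\le K-1$.

**Theorem B (all couplings).**

(a) If $2/q\notin\mathbb N$, then (1) has a least energy positive solution for every $\beta>0$.

(b) If $2/q=n\in\mathbb N$, the same holds whenever $\beta$ differs from all $\beta_T$ and $\nu(\beta)\ne\binom{K-1}{n-1}$. This excludes at most one bounded interval and finitely many points.

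(c) Let $2/q=n\in\mathbb N$ and $\beta_*=\max\{\beta_T:|T|=n,\ 1\in T\}$, which does not depend on $\mu_1$. Let $J\subset(\beta_*,\infty)$ be a compact interval. If $\mu_1$ is large enough, then (1) has no positive solution for any $\beta\in J$.

So, in the range $q\ge1$ of [GS], existence holds for all coefficients exactly when $q\notin\{1,2\}$.

**Theorem C (number of positive solutions).** Count solutions up to translation.

(a) For small $\beta>0$ there are exactly $\sum_{j<2/q}\binom Kj$ positive solutions. There is one for each $T$ with $|T|q<2$, and it tends to $W^T$ in $H$ as $\beta\to0$.

(b) For large $\beta$ there are at least $\sum_{j>2/q}\binom Kj$ positive solutions.

The number in (a) is $1$ for $q\ge2$ and $K+1$ for $1\le q<2$. The number in (b) is $2^K-1$ for $q>2$.

**Theorem D.** For small $\beta>0$, $\inf_{\mathcal M_\beta}I$ is attained by a positive radial solution. In particular, it equals the infimum over the radial part of $\mathcal M_\beta$.

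For $q\ge1$, the existence of ground states, Theorem A(a) and the positivity of $\bar\beta$ are due to [GS]. Apart from the cases listed under "Previous results", the theorems are to our knowledge new. We do not claim that nonexistence holds at every value excluded in B(b), or that the count in C(b) is exact.

### Background and credits

We use three classical facts [Kw, CGNT].

- **(S1)** $w_i$ is the only nonzero nonnegative radial $H^1$ solution of its equation.
- **(S2)** $\mu_i|v|_p^p\le\|w_i\|_i^{2-p}\|v\|_i^p$, with equality exactly for multiples of translates of $w_i$.
- **(S3)** The operator $A_iv=(p-1)(-\Delta+\lambda_i)^{-1}(\mu_iw_i^{p-2}v)$ is compact and self-adjoint on $(H^1_{\rm rad},\langle\cdot,\cdot\rangle_i)$. It satisfies $A_iw_i=(p-1)w_i$, and its spectrum on $w_i^\perp$ lies in $[0,1)$. That is, $w_i$ has Morse index one and is radially nondegenerate.

We also use the standard properties of the fixed point index on a closed convex set [Am, §11].

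Counting indices of semitrivial solutions goes back to Dancer [Da]; see [BWW] for the two-component cubic system. For that system, Ikoma [Ik] derived uniqueness at small coupling from a priori bounds and nondegeneracy. Lemma 2 follows the one-sided variation method for singular equations [SWL]. The two-branch analysis in Section 8 also appears, for proportional solutions, in [FGS].

The symmetry theorem of Busca and Sirakov [BS] needs a $C^1$ nonlinearity, which we lack when $q<2$ and $q\ne1$. Lemma 3 replaces that hypothesis. The other main ingredient is an a priori bound independent of $\beta$ (Proposition 5).

## 2. Three tools

Fix a nonzero, nonnegative, radially nonincreasing $\psi\in C_c^\infty(\{|x|<1\})$. For $\beta\ge0$ and $0\le t\le1$ consider
$$-\Delta u_i+\lambda_iu_i=\mu_iu_i^{p-1}+\beta g_i(u)+t\psi,\qquad u\in H.\tag{2}$$

**Lemma 1.** A positive solution of (2) is smooth and everywhere positive. For all $\varphi\in H^1$,
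$$\int\Big(\mu_iu_i^{p-2}+\beta\frac{\Pi(u)}{u_i^2}\Big)\varphi^2\le\|\varphi\|_i^2,\tag{3}$$
$$\beta\int g_i(u)|\varphi|\le\Big(\beta\int_{\{\varphi\ne0\}}\Pi(u)\Big)^{1/2}\|\varphi\|_i.\tag{4}$$

*Proof.* By the weak Harnack inequality, each $u_i$ is locally bounded below by positive constants. Testing with $\varphi u_i/|u|$, where $0\le\varphi\in C_c^\infty$, and summing gives $-\Delta|u|\le C|u|^{p-1}+C\psi$. Since $p$ is subcritical, Moser iteration shows that $|u|$ is locally bounded. Smoothness follows by bootstrap.

For $\varphi\in C_c^\infty$, test with $\varphi^2/u_i$ and use Picone's inequality $\nabla u_i\cdot\nabla(\varphi^2/u_i)\le|\nabla\varphi|^2$. This gives (3), which extends to $H^1$ by Fatou's lemma. Then (4) follows by Cauchy–Schwarz. ∎

**Lemma 2.** Let $0\le v\in H^1\setminus\{0\}$, $0\le f\in L^{p/(p-1)}$ and $0\le a\in L^{p/(p-q)}$. Suppose that $\|v\|_i^2=\int fv+\int av^q$ and that
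$$\limsup_{\varepsilon\downarrow0}\int a\,\frac{(v+\varepsilon\varphi)^q-v^q}{q\varepsilon}\le\langle v,\varphi\rangle_i-\int f\varphi\qquad\text{for all }0\le\varphi\in H^1 .$$
Then $v>0$, and $-\Delta v+\lambda_iv=f+av^{q-1}$ holds against all $H^1$ test functions.

*Proof.* The left side is nonnegative, so $v$ is a supersolution of $-\Delta+\lambda_i$. Hence it is locally bounded below by positive constants. By Fatou's lemma,
$$\ell(\varphi):=\langle v,\varphi\rangle_i-\int(f+av^{q-1})\varphi\ge0\qquad\text{for }\varphi\ge0 .$$
In particular $\int av^{q-1}|\varphi|\le\|v\|_i\|\varphi\|_i$, so $\ell$ is continuous on $H^1$. By hypothesis $\ell(v)=0$. If $\varphi\in C_c^\infty$, then $Cv\pm\varphi\ge0$ for large $C$, so $\ell(\varphi)=0$. ∎

**Lemma 3.** There are $\theta\in(0,1)$ and $C$, depending only on $K$ and $q$, such that for $y,z\in(0,\infty)^K$ and $h_i=(y_i-z_i)^+$,
$$\sum_i\big(g_i(y)-g_i(z)\big)h_i\le\theta\,\Pi(z)\sum_i\frac{h_i^2}{z_i^2}+C|y|^{p-2}|h|^2 .$$

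*Proof.* Replacing each $z_i$ by $\min(y_i,z_i)$ leaves $h$ unchanged, does not decrease the left side, and does not increase the right side. So assume $y=z+h$, and relabel so that $y_1\le\dots\le y_K$. Put
$$\eta_i=\frac{h_i}{z_i},\quad \xi_i=\frac{h_i}{y_i}=\frac{\eta_i}{1+\eta_i},\quad s=\sum_{i\le m}\xi_i,\quad\sigma=\sum_{i>m}\xi_i,$$
$$A=\prod_{i\le m}(1+\eta_i)^q,\qquad B=\prod_{i>m}(1-\xi_i)^{-q}.$$
Then $\Pi(y)=AB\,\Pi(z)$, and the left side equals $\Pi(z)G$, where $G=AB(s+\sigma)-\sum_i\eta_i$.

Since $(m+1)q\ge2$, we have $\Pi(y)\le y_{m+1}^2|y|^{p-2}$. Hence $\Pi(y)\sigma^2\le K|y|^{p-2}|h|^2$, and it suffices to prove
$$G\le\theta|\eta|^2+CAB\sigma^2.$$

If $\sigma\ge\frac12$, then $G\le KAB\le4KAB\sigma^2$.

If $\sigma<\frac12$, then $1\le B\le1+C\sigma$. Let $e$ be the mean of $\eta_1,\dots,\eta_m$, with $e=0$ if $m=0$. Jensen's inequality gives $A\le(1+e)^{mq}\le(1+e)^2$ and $s\le me/(1+e)$. Hence
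$$As-me\le(mq-1)^+me^2,\qquad As\le me\sqrt A,\qquad A-1\le2e\sqrt A .$$
Using $\sum_i\eta_i\ge me+\sigma$, we get
$$G\le(As-me)+(A-1)\sigma+(B-1)A(s+\sigma)\le(mq-1)^+me^2+Ce\sqrt A\,\sigma+CA\sigma^2 .$$
Since $me^2\le|\eta|^2$ and $(mq-1)^+<1$, Young's inequality finishes the proof. ∎

## 3. Symmetry and a universal bound

**Proposition 4.** The components of a positive solution of (1) are radially nonincreasing about a common point.

*Proof.* We use moving planes in integral form. Let $u^a(x)=u(2a-x_1,x')$ and $h^a_i=(u_i-u_i^a)^+\mathbf 1_{\{x_1>a\}}\in H^1$. Test the equations for $u$ and $u^a$ with $h^a$ and subtract. Lemma 3, and (3) applied to $u^a$, give
$$(1-\theta)\|h^a\|^2\le C\int|u|^{p-2}|h^a|^2\le C\Big(\int_{\{h^a\ne0\}}|u|^p\Big)^{1-2/p}\|h^a\|^2 .$$
So there is $\varepsilon_0>0$, independent of $a$, such that
$$\int_{\{h^a\ne0\}}|u|^p<\varepsilon_0\quad\Longrightarrow\quad h^a=0.\tag{5}$$
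In particular $h^a=0$ for large $a$. Let $a_0=\inf\{a:h^b=0\text{ for all }b\ge a\}$. It is finite, since otherwise the positive $L^p$ functions $u_i$ would be monotone in $x_1$.

In $\{x_1>a_0\}$, the function $z=u^{a_0}-u\ge0$ solves a linear system with continuous coefficients and positive off-diagonal coupling. By the strong maximum principle, either $z\equiv0$ or all $z_i>0$. In the second case $\mathbf 1_{\{h^a\ne0\}}\to0$ a.e. as $a\uparrow a_0$, and (5) contradicts the definition of $a_0$.

So $u$ is symmetric about $\{x_1=a_0\}$ and nonincreasing in $x_1$ beyond it. The same holds in every direction. After a translation $u$ is even. Every hyperplane of symmetry then contains the origin, since otherwise $u$ would be periodic. ∎

Let $P\subset L^p(\mathbb R^d;\mathbb R^K)$ be the closed convex cone of functions with nonnegative, radially nonincreasing components. Subsets of $P$ that are bounded in $H$ are relatively compact in $L^p$, by Rellich's theorem and the bound $u_i(r)\le Cr^{-d/2}|u_i|_2$. Let $\mathcal P_{\beta,t}$ be the set of positive solutions of (2) in $P$, and let $\mathcal P_\beta=\mathcal P_{\beta,0}$. Each positive solution of (1) has exactly one translate in $\mathcal P_\beta$.

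**Proposition 5.** There is $C$ such that $\|u\|\le C$ for all $u\in\mathcal P_{\beta,t}$, $\beta\ge0$ and $t\in[0,1]$. The constant depends on the $\mu_i$ only through a positive lower bound.

*Proof.* *Step 1: a pointwise bound.* Take for $\varphi$ in (3) the first Dirichlet eigenfunction of the ball of radius $r$. By monotonicity,
$$\mu_iu_i(r)^{p-2}\le\lambda_i+Cr^{-2}.\tag{6}$$

*Step 2: a derivative bound.* Let $r\ge1$. From $(s^{d-1}u_i')'\le\lambda_is^{d-1}u_i$ we get $u_i'(s)\le2^{1-d}u_i'(r)+\lambda_iu_i(r)$ for $s\in[r,r+1]$. Integrating and using $u_i(r+1)\ge0$ gives
$$|u_i'(r)|\le2^{d-1}(1+\lambda_i)u_i(r).$$
So $u,u'\to0$ at infinity, and $y=\frac12|u|^2$ satisfies $|u'|^2\le-Cy'$ on $[1,\infty)$.

*Step 3: uniform decay.* Put $Q=\sum\lambda_iu_i^2$ and $F=\frac1p\sum\mu_iu_i^p+\frac\beta q\Pi(u)$. On $[1,\infty)$, the function $\frac12|u'|^2-\frac12Q+F$ has derivative $-\frac{d-1}r|u'|^2$ and tends to $0$. It is therefore nonnegative, and
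$$y''+\tfrac{d-1}ry'=|u'|^2+Q-pF\le\big(1+\tfrac p2\big)|u'|^2-\big(\tfrac p2-1\big)Q .$$
By Step 2, $cy\le-y''-Cy'$ with $c>0$. Integrating over $(r,\infty)$ and using $y'\le0$, we find that $Y(r)=\int_r^\infty y$ satisfies $Y\le Cy=-CY'$. Moreover $y(1)\le C$ by (6), and $y(r+1)\le Y(r)$. Hence
$$|u(r)|+|u'(r)|\le Ce^{-cr}\qquad(r\ge1),$$
with constants independent of $\beta$ and $t$. In particular $|u|_2^2\le C(1+|u|_p^2)$.

*Step 4: conclusion.* Testing with $u$ and with $x\cdot\nabla u$ gives
$$\int|\nabla u|^2+\int Q=p\int F+O(|u|_2),\qquad \frac{d-2}2\int|\nabla u|^2+\frac d2\int Q=d\int F+O(|u|_2).$$
The error terms are $t\sum\int\psi u_i$ and $t\sum\int\operatorname{div}(x\psi)u_i$. Eliminating the gradient,
$$\Big(d-\frac{(d-2)p}2\Big)\int F=\int Q+O(|u|_2).$$
The coefficient on the left is positive. Therefore $\int F\le C(1+|u|_p^2)\le C+C(\int F)^{2/p}$. This bounds $\int F$, then $|u|_2$, and then $\|u\|$. ∎

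## 4. Limits of positive solutions

**Lemma 6.** Let $u^k\in\mathcal P_{\beta_k,t_k}$ with $t_k\to0$. Assume one of the following:

1. $\beta_k\to0$;
2. $\beta_k\to\infty$;
3. $\mu_1=\mu_1^k\to\infty$.

Then a subsequence converges in $L^p$ to some $W^T$. In case 3, $1\in T$.

*Proof.* By Proposition 5, a subsequence converges weakly in $H$ and strongly in $L^p$ to some $u\in P$. Let $\Omega=\mathbb R^d\setminus\{0\}$ if $d\ge2$, and $\Omega=\mathbb R$ if $d=1$. We claim that $\beta_k\Pi(u^k)\to0$ in $L^1_{\rm loc}(\Omega)$. This is clear in case 1.

In case 2, $\beta_k\int\Pi(u^k)\le\|u^k_1\|_1^2\le C$, so $\Pi(u)=0$. By radial monotonicity some $u_i$ vanishes identically. In case 3, $u_1=0$ by (6). In both cases some $u_i^k\to0$ locally uniformly in $\Omega$; this follows from monotonicity, together with the $H^1$ bound if $d=1$. By (3), for $\varphi\in C_c^\infty(\Omega)$,
$$\beta_k\int\Pi(u^k)\varphi^2\le\|\varphi\|_i^2\sup_{\operatorname{supp}\varphi}(u_i^k)^2\to0 .$$
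This proves the claim.

By (4), the coupling terms tend to $0$ in $\mathcal D'(\Omega)$. So each nonzero $u_j$ solves its scalar equation in $\Omega$. It does so in $\mathbb R^d$, because $C_c^\infty(\Omega)$ is dense in $H^1$. Now apply (S1). ∎

**Lemma 7.** Let $T\ne\emptyset$, $\beta_k\to\beta\in[0,\infty)$ and $u^k\in\mathcal P_{\beta_k,t_k}$. Suppose that $u^k\to W^T$ in $L^p$.

(a) Then $\beta\le\beta_T$. This remains true if $1\in T$ and $\mu_1$ depends on $k$.

(b) If all $t_k=0$, then $\beta=\beta_T$.

*Proof.* Let $n=|T|$.

(a) We may assume $nq\le2$ and $u^k\to W^T$ a.e. By Hölder's inequality and (3),
$$\beta_k\int\prod_{j\notin T}(u_j^k)^q\prod_{i\in T}(u_i^k)^{q-2/n}|\varphi_i|^{2/n}=\int\prod_{i\in T}\Big(\frac{\beta_k\Pi(u^k)\varphi_i^2}{(u_i^k)^2}\Big)^{1/n}\le\prod_{i\in T}\|\varphi_i\|_i^{2/n}.$$
If $nq<2$ and the $\varphi_i$ are positive, the first integrand tends to $\infty$ a.e., and Fatou's lemma forces $\beta=0$. If $nq=2$, Fatou's lemma gives $\beta\le\beta_T$.

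(b) We may assume $nq\ge2$. Put $\tau_k=\beta_k\int\Pi(u^k)$, so that $\tau_k\to0$. For $i\in T$ we have $\mu_i|u_i^k|_p^p=o(\|u_i^k\|_i^2)$. Hence
$$0<\|u_i^k\|_i^2=(1+o(1))\tau_k.\tag{7}$$
Hölder's inequality gives $\tau_k\le C\prod_{i\in T}\|u_i^k\|_i^q\le C\tau_k^{nq/2}$, which rules out $nq>2$. If $nq=2$, then $\prod_{j\notin T}(u_j^k)^q\to\prod_{j\notin T}w_j^q$ in $L^{p/(p-2)}$. Therefore
$$\tau_k\le\beta_k(\beta_T^{-1}+o(1))\prod_{i\in T}\|u_i^k\|_i^q=(\beta/\beta_T+o(1))\tau_k,$$
and so $\beta\ge\beta_T$. ∎

## 5. The index count and Theorem B

### The fixed point map

For $u\in P$ put $f_i=\mu_iu_i^{p-1}+t\psi$ and $a_i=\beta\prod_{j\ne i}u_j^q$. Define $\Phi_{\beta,t}(u)=v$ as follows.

- If $q\ge1$, let $v_i=(-\Delta+\lambda_i)^{-1}(f_i+a_iu_i^{q-1})$, where $u_i^0:=1$.
- If $q<1$, let $v_i$ be the unique minimizer over $\{0\le z\in H^1\}$ of the strongly convex functional
$$\tfrac12\|z\|_i^2-\int f_iz-\tfrac1q\int a_iz^q .$$

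Then $v\in P$. For $q\ge1$ this holds because a convolution of nonnegative radially nonincreasing functions is radially nonincreasing. For $q<1$ it follows from Schwarz symmetrization and uniqueness of the minimizer.

The map $(\beta,t,u)\mapsto v$ is continuous into $H$ and bounded on bounded sets. This is standard for $q\ge1$. For $q<1$, add the strong convexity inequalities at the minimizers for two sets of data. This gives
$$\|v_i-\tilde v_i\|_i^2\le|f_i-\tilde f_i|_{p/(p-1)}|v_i-\tilde v_i|_p+\tfrac1q|a_i-\tilde a_i|_{p/(p-q)}|v_i-\tilde v_i|_p^q,$$
which implies both properties. Thus $\Phi$ is completely continuous as a map into $P$.

Suppose $q<1$ and $f_i\ne0$. Then $v_i\ne0$. Comparing $v_i$ with $v_i+\varepsilon\varphi$ and $(1\pm\varepsilon)v_i$, Lemma 2 shows that $v_i$ is a positive solution of $-\Delta z+\lambda_iz=f_i+a_iz^{q-1}$. Conversely, such a solution is the minimizer, by convexity.

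For any $q$, if a fixed point has a zero component, then $t=0$ and the other components solve their scalar equations. By (S1) we conclude:

> The fixed points of $\Phi_{\beta,t}$ with no zero component are exactly the elements of $\mathcal P_{\beta,t}$. Any other fixed point is some $W^T$ with $T\ne\emptyset$, and can occur only for $t=0$.

Write $\operatorname{ind}$ for the fixed point index in $P$, and $B_\rho(u)$ for open $L^p$ balls in $P$. Fix $\rho_0$ such that the balls $B_T=B_{\rho_0}(W^T)$, $T\subset[K]$, have disjoint closures.

**Lemma 8.** $\operatorname{ind}(\Phi_{0,0},B_T)=(-1)^{K-|T|}$.

*Proof.* The fixed points of $\Phi_{0,0}$ are exactly the $W^T$. Let $\ell_i(v)=\|w_i\|_i^{-2}\int\mu_iw_i^{p-1}v$, which equals $\langle v,w_i\rangle_i/\|w_i\|_i^2$ for $v\in H^1$. Define $\Psi(u)_i=\ell_i(u_i)^{p-1}w_i$.

The maps $(1-s)\Phi_{0,0}+s\Psi$, $0\le s\le1$, preserve $P$ and fix $W^T$. By taking positive parts they extend to $C^1$ maps on the radial subspace of $L^p$. Their derivatives at $W^T$ are compact and block diagonal. The blocks are $0$ for $i\in T$, and
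$$(1-s)A_i+s(p-1)\ell_i(\cdot)w_i\qquad\text{for }i\notin T.$$
By (S3), no block has the eigenvalue $1$. So $W^T$ is an isolated fixed point, uniformly in $s$, and we may compute its index using $\Psi$.

The range of $\Psi$ lies in the cone $\{(x_iw_i)_i:x_i\ge0\}$, on which $\Psi$ acts by $x_i\mapsto x_i^{p-1}$. The map $x\mapsto x^{p-1}$ on $[0,\infty)$ has index $1$ at $0$ and index $-1$ at $1$. The reduction and product properties give the result. ∎

**Lemma 9.** Let $T\ne\emptyset$, $\beta>0$ and $\beta\ne\beta_T$. For small $\rho$, the closure of $B_\rho(W^T)$ does not meet $\mathcal P_\beta$, and
$$\operatorname{ind}(\Phi_{\beta,0},B_\rho(W^T))=\begin{cases}(-1)^{K-|T|}&\text{if }\beta<\beta_T,\\0&\text{if }\beta>\beta_T.\end{cases}$$

*Proof.* Let $\beta<\beta_T$. By Lemma 7(b), a small closed ball meets no $\mathcal P_{\beta'}$ with $0\le\beta'\le\beta$. Deform $\beta$ to $0$ and use Lemma 8.

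Let $\beta>\beta_T$. By Lemma 7(a), a small closed ball meets no $\mathcal P_{\beta,t}$ with $0\le t\le1$. Deform $t$ to $1$, where the ball contains no fixed point. ∎

### Proof of Theorem B(a), (b)

Let $\beta>0$ differ from all $\beta_T$; this is automatic if $2/q\notin\mathbb N$. By Proposition 5, homotopy in $\beta$ and Lemma 8, the index of $\Phi_{\beta,0}$ on a large ball is $\sum_T(-1)^{K-|T|}=0$.

Remove the small balls of Lemma 9. The fixed point set of the remaining region is $\mathcal P_\beta$, and its index is
$$-\sum_{T:\,\beta_T>\beta}(-1)^{K-|T|}=\sum_{T:\,\beta_T<\beta}(-1)^{K-|T|}=(-1)^{K-m}\left[\binom{K-1}m-\nu(\beta)\right].$$
Here we used $\sum_{j\le m}(-1)^j\binom Kj=(-1)^m\binom{K-1}m$, and the fact that $|T|q=2$ implies $|T|=m+1$.

In case (a), $\nu(\beta)=0$. In case (b), $m=n-1$. In both cases the index is nonzero, so $\mathcal P_\beta\ne\emptyset$.

By Proposition 5 and Lemma 9, $\mathcal P_\beta$ is compact in $L^p$. It is then compact in $H$, since $u=\Phi_{\beta,0}(u)$ on it. So $I$ attains its minimum on $\mathcal P_\beta$. By Proposition 4, this is the minimum over all positive solutions. ∎

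### Proof of Theorem B(c)

Suppose not. By Proposition 4 there are $\mu_1^k\to\infty$, $\beta_k\to\beta\in J$ and $u^k\in\mathcal P_{\beta_k}$. By Lemma 6 we may assume $u^k\to W^T$ with $1\in T$. Lemma 7(a) gives $\beta_T\ge\beta>\beta_*$, so $|T|>n$.

Choose $T'\subset T\setminus\{1\}$ with $|T'|=n$. Relation (7) holds for $i\in T'$, because these $\mu_i$ are fixed. By Hölder's inequality,
$$0<\tau_k\le C|u_1^k|_p^q\prod_{i\in T'}\|u_i^k\|_i^q=o(\tau_k),$$
a contradiction. ∎

## 6. Proof of Theorem C

**(a) Location and existence.** By Lemmas 6 and 7(b), as $\beta\to0$ the elements of $\mathcal P_\beta$ approach the set $\{W^T:|T|q<2\}$ uniformly in $L^p$. They do so in $H$ as well, by continuity of $\Phi$. Hence, for small $\beta$, homotopy invariance and Lemma 8 give $\operatorname{ind}(\Phi_{\beta,0},B_T)=\pm1$.

It follows that $B_\emptyset$ meets $\mathcal P_\beta$. If $0<|T|q<2$, a smaller ball about $W^T$ has index $0$ by Lemma 9, so $B_T$ also meets $\mathcal P_\beta$.

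**Uniqueness in each $B_T$.** Suppose that $\beta_k\to0$ and that distinct $u^k,v^k\in\mathcal P_{\beta_k}$ both tend to $W^T$. We drop the index $k$ from $u$, $v$ and $h=u-v$. Write $\mu_i(u_i^{p-1}-v_i^{p-1})=V_i^kh_i$, where
$$V_i^k=(p-1)\mu_i\int_0^1(v_i+sh_i)^{p-2}ds\ \to\ V_i:=(p-1)\mu_i(W_i^T)^{p-2}\quad\text{in }L^{p/(p-2)}.$$
Test the difference of the equations with $h=h^+-h^-$. Apply Lemma 3 to $(u,v)$ and to $(v,u)$, and then use (3). This gives
$$(1-\theta-C\beta_k)\|h\|^2\le\sum_i\int V_i^kh_i^2 .$$
Along a subsequence, $h/\|h\|\rightharpoonup\zeta$ in $H$. Then $\zeta$ is radial and $\sum_{j\notin T}\int V_j\zeta_j^2\ge1-\theta$. Fix $j\notin T$ with $\zeta_j\ne0$.

For $\xi_i\in[0,1]$ one has $1-\prod(1-\xi_i)^q\le\max(1,q)\sum\xi_i$. Taking $\xi_i=h_i^+/u_i$, and then exchanging $u$ and $v$, we get
$$|\Pi(u)-\Pi(v)|\le C\sum_i\big(g_i(u)+g_i(v)\big)|h_i| .$$
Also $u_j\big(g_j(u)-g_j(v)\big)=\Pi(u)-\Pi(v)-g_j(v)h_j$. So (4) gives
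$$\beta_k\int u_j\,|g_j(u)-g_j(v)|\le C\sqrt{\beta_k}\,\|h\| .$$
The functions $u_j^k$ are radially nonincreasing and tend to $w_j$, so on each ball they are eventually bounded below by a positive constant. Divide the $j$-th difference equation by $\|h\|$ and pass to the limit in distributions. We obtain $A_j\zeta_j=\zeta_j$, contradicting (S3).

**(b)** By case 2 of Lemma 6, there are $t_0\in(0,1]$ and $\beta_1$ such that, for $t\le t_0$ and $\beta\ge\beta_1$, all fixed points of $\Phi_{\beta,t}$ lie in $\bigcup_TB_T$.

A fixed point of $\Phi_{\beta,t_0}$ satisfies $u_i\ge t_0(-\Delta+\lambda_i)^{-1}\psi$, and so $\int\Pi(u)\ge c>0$. But $\beta\int\Pi(u)\le\|u\|^2\le C$. Hence $\Phi_{\beta,t_0}$ has no fixed point for large $\beta$. By homotopy in $t$, $\operatorname{ind}(\Phi_{\beta,0},B_T)=0$ for all $T$.

If $|T|q>2$, a smaller ball about $W^T$ has index $\pm1$ by Lemma 9. Each such $B_T$ therefore contains a positive solution. ∎

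## 7. Proof of Theorem A

The following inequality belongs to the theory of means; we recall it as a conjecture of Janous and coauthors treated in [Wu]. We claim no novelty for it, and include a short proof.

**Lemma 10.** If $r\ge K/(K-1)$ and all $x_i\ge0$, then
$$D(x):=\Big(\sum x_i\Big)^r-\sum x_i^r-(K^r-K)\Big(\prod x_i\Big)^{r/K}\ge0 .$$

*Proof.* Suppose that $D$ has a negative minimum on the simplex $\sum x_i=1$. It is attained at an interior point. There all $\partial_iD$ are equal, and by Euler's identity they are negative.

Fix $i$, rescale so that the other coordinates have mean $1$, and let $t=x_i$. Then $\prod x_j\le t$, and $\partial_iD<0$ gives
$$\phi(t):=t^{1-r/K}\big((t+K-1)^{r-1}-t^{r-1}\big)<K^{r-1}-1=\phi(1).$$
Choosing the largest and the smallest coordinate, this holds for some $t\ge1$ and for some $t\le1$. However,
$$\phi(t)=(r-1)\int_0^{K-1}t^{1-r/K}(t+a)^{r-2}\,da .$$
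If $r\ge2$, the integrand is convex in $\log t$. If $r<2$, it is nondecreasing in $t$, since its logarithmic derivative is at least $(r-1-r/K)/t\ge0$. Both cases give a contradiction. ∎

**Existence and (a).** Let $\gamma(\beta)=\sup_{u\ne0}\Gamma_\beta(u)/\|u\|^p$. This is a Lipschitz function of $\beta$, and the ground states are the maximizers that lie on $\mathcal N_\beta$. Schwarz symmetrization of the components does not increase $\|u_i\|_i$, preserves $|u_i|_p$, and does not decrease $\int\Pi(u)$. By compactness in $P$, the supremum is attained. By (S2) and the definition of $\bar\beta$, we have $\bar\beta\ge0$ and $\gamma(\beta)\ge\gamma_0$, with equality exactly when $\beta\le\bar\beta$.

Let $u$ be a ground state. Suppose first that $\Pi(u)\equiv0$. Then $\gamma(\beta)\|u\|^p\le\gamma_0\sum\|u_i\|_i^p$. So $\beta\le\bar\beta$, and $u$ has exactly one nonzero component. That component is a translate of $\pm w_i$, where $\|w_i\|_i^{2-p}=\gamma_0$.

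Suppose instead that $\Pi(u)\not\equiv0$. Then $\beta\ge R(u)\ge\bar\beta$. The function $v=(|u_i|)_i$ minimizes $\gamma(\beta)\|\cdot\|^p-\Gamma_\beta$ on $H$, and $\gamma(\beta)\|v\|^{p-2}=1$. The variations $v_i+\varepsilon\varphi$ and $(1\pm\varepsilon)v_i$ give the hypotheses of Lemma 2. So $v$ is a positive solution, and it is radial about a point by Proposition 4. Since $u_i\in H^1$ and $|u_i|$ is locally bounded away from zero, $u_i$ has constant sign. This proves (a).

**The bounds in (c).** By scaling, the best constant in $|v|_p^p\le C(\int|\nabla v|^2+\lambda v^2)^{p/2}$ is $c_1\lambda^{-\alpha}$, where $c_1=c_1(d,p)$. Thus $\gamma_0=c_1M$. By (S2) and Lemma 10 with $r=p/2$,
$$\gamma_0\|u\|^p-\Gamma_0(u)\ge\gamma_0\Big(\|u\|^p-\sum\|u_i\|_i^p\Big)\ge c_1M(K^{p/2}-K)\prod\|u_i\|_i^q .$$
By the Hölder and Sobolev inequalities,
$$\int\Pi(u)\le\prod|u_i|_p^q\le c_1\lambda_G^{-\alpha}\prod\|u_i\|_i^q.\tag{8}$$
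Hence $\bar\beta\ge(K^{p/2-1}-1)M\lambda_G^\alpha$. Also $M\ge\mu_G\lambda_G^{-\alpha}$, since a maximum dominates a geometric mean.

For the upper bound, let $v$ be a Sobolev extremal for $\lambda=\lambda_A$. Then $R(v,\dots,v)=K^{p/2-1}M\lambda_A^\alpha-\mu_A$.

**(b)** Let $i$ satisfy $\|w_i\|_i^{2-p}=\gamma_0$, and let $T=[K]\setminus\{i\}$. For $j\in T$ take $\varphi_j$ with $\|\varphi_j\|_j=1$ and $\prod_{j\in T}\varphi_j\not\equiv0$. Let $z^\varepsilon$ have components $w_i$ and $\varepsilon\varphi_j$. As $\varepsilon\to0$,
$$R(z^\varepsilon)=\frac{\frac p2(K-1)\varepsilon^2-c\,\varepsilon^p+O(\varepsilon^4)}{K\varepsilon^{(K-1)q}\int w_i^q\prod_{j\in T}|\varphi_j|^q},\qquad c=\sum_{j\in T}\mu_j|\varphi_j|_p^p>0.\tag{9}$$
If $(K-1)q<2$, this tends to $0$, so $\bar\beta=0$.

Now let $(K-1)q\ge2$, so that $\bar\beta>0$ by the lower bound. We claim that $\bar\beta<\beta_T$. This is trivial if $(K-1)q>2$. If $(K-1)q=2$, the infimum $\beta_T$ is attained, by symmetrization and compactness. Choosing the $\varphi_j$ to attain it, (9) becomes
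$$R(z^\varepsilon)=\beta_T\Big(1-\frac cK\varepsilon^{p-2}+O(\varepsilon^2)\Big).$$
Since $p=2K/(K-1)<4$, this is less than $\beta_T$ for small $\varepsilon$. The claim follows.

Take ground states $u^k\in\mathcal P_{\beta_k}$ with $\beta_k\downarrow\bar\beta$. A subsequence converges in $L^p$, and hence in $H$, to a fixed point $u$ of $\Phi_{\bar\beta,0}$. Then $\|u\|^{2-p}=\lim\gamma(\beta_k)=\gamma(\bar\beta)$ and $u\in\mathcal N_{\bar\beta}$, so $u$ is a ground state. If $u$ were not positive, it would equal $W^T$ for a set $T$ as above. Lemma 7(b) would then give $\bar\beta=\beta_T$, contradicting the claim.

**Equality in (c).** If the $\lambda_i$ are all equal and the $\mu_i$ are all equal, the upper and lower bounds coincide.

Conversely, suppose $\bar\beta=(K^{p/2-1}-1)\mu_G$. The positive ground state $u$ from (b) satisfies $R(u)=\bar\beta$, so equality holds throughout (8). Thus the $u_i$ are proportional to each other, and each is a multiple of $w_i$. This forces all $\lambda_i$ to be equal. Then $M\lambda_G^\alpha=\mu_G$ reads $\max\mu_i=\mu_G$, so all $\mu_i$ are equal. ∎

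## 8. Proof of Theorem D

Put $\kappa=\frac12-\frac1p$ and $E_T=\kappa\|W^T\|^2$. For $v$ with all $\|v_i\|_i\le1$, let $b_i(v)=\mu_i|v_i|_p^p$ and $c(v)=\int\Pi(v)$. These numbers are all less than a fixed constant $L$.

For $s\in(0,\infty)^K$ consider
$$f(s)=\sum_i\Big(\frac{s_i^2}2-\frac{b_is_i^p}p\Big)-\frac{\beta c}q\Pi(s).$$
Its critical points are given by
$$s_i^2-b_is_i^p=\tau\quad(i\in[K]),\qquad\tau=\beta c\,\Pi(s),\tag{10}$$
and at such a point $f(s)=\kappa|s|^2$. If all $\|v_i\|_i=1$ and $(b,c)=(b(v),c(v))$, then $f(s)=I(s_1v_1,\dots,s_Kv_K)$, and (10) says that $(s_iv_i)_i\in\mathcal M_\beta$.

*Step 1: the branches.* The substitution $s_i=b_i^{-1/(p-2)}\sigma$ turns the $i$-th equation into $\sigma^2-\sigma^p=\tau b_i^{2/(p-2)}$. So there is $\tau_0\in(0,1]$ such that, for $0<\tau\le\tau_0$ and $0<b_i<L$, this equation has exactly two positive roots $s_i^\pm$. They are smooth in $(\tau,b_i)$ and satisfy
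$$\sqrt\tau\le s_i^-\le2\sqrt\tau,\qquad\tfrac12\le b_i^{1/(p-2)}s_i^+\le1,\qquad\partial_\tau s_i^+<0.$$
As $\tau\to0$, we have $b_i^{1/(p-2)}s_i^+\to1$ and $\tau\partial_\tau\log s_i^-\to\frac12$, uniformly in $b_i$. Decrease $\tau_0$ so that $mq\,\tau\partial_\tau\log s_i^-<1$. Choose $\delta>0$ so that $b_i\le2\delta$ implies $\kappa(s_i^+)^2>E_\emptyset$.

Let $|T|\le m$. Take $s_i=s_i^-$ for $i\in T$ and $s_i=s_i^+$ otherwise, and let
$$D_T=\{(b,c)\in(0,L)^{K+1}:b_j>\delta\text{ for }j\notin T\}.$$
On $(0,\tau_0]$, the function $\tau/\Pi(s)$ has positive derivative and is comparable to $\tau^{1-|T|q/2}$, uniformly on $D_T$. So, for small $\beta$, the last equation in (10) has a unique root $\tau\in(0,\tau_0)$. This root is smooth on $D_T$ and tends to $0$ uniformly as $c\to0$.

Let $J_T(b,c)$ be the corresponding critical value of $f$. Then
$$\partial_{b_i}J_T=-\frac{s_i^p}p<0,\qquad\partial_cJ_T=-\frac\beta q\Pi(s)<0,\qquad\lim_{c\to0}J_T=\kappa\sum_{j\notin T}b_j^{-2/(p-2)},\tag{11}$$
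and the limit is uniform in $b$.

*Step 2: minimization on a branch.* Let $j_T$ be the infimum of $J_T(b(v),c(v))$ over all $v$ with $\|v_i\|_i\le1$ and $(b(v),c(v))\in D_T$. By (S2), $b_j(v)^{-2/(p-2)}\ge\|w_j\|_j^2$, with equality for $v_j=w_j/\|w_j\|_j$. This choice of $v$ is admissible by the definition of $\delta$. So (11) gives $j_T<E_T\le E_\emptyset$.

By symmetrization and (11), there is a minimizing sequence in $P$. Along it, $c$ stays away from $0$ because $j_T<E_T$, and eventually $b_j>2\delta$ for $j\notin T$. By compactness, a minimizer $v\in P$ exists. The strict monotonicity in (11) forces $\|v_i\|_i=1$ for all $i$. Thus $u=(s_iv_i)_i\in\mathcal M_\beta$ and $I(u)=j_T$.

*Step 3: $u$ is a positive solution.* For $z$ near $u$, put $\hat z_i=z_i/\|z_i\|_i$ and $\mathcal J(z)=J_T(b(\hat z),c(\hat z))$. Then $u$ is a local minimizer of $\mathcal J$. Both $\mathcal J$ and $I$ are smooth functions of the $2K+1$ numbers $\|z_i\|_i^2$, $|z_i|_p^p$ and $\int\Pi(z)$.

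We have $\mathcal J(z)=I(\sigma_1z_1,\dots,\sigma_Kz_K)$, where the $\sigma_i$ are smooth functions of these numbers and equal $1$ at $u$. Since $u\in\mathcal M_\beta$, the function $\sigma\mapsto I(\sigma_1u_1,\dots,\sigma_Ku_K)$ is stationary at $(1,\dots,1)$. So $\mathcal J$ and $I$ have the same gradient at $u$ with respect to the $2K+1$ numbers.

Vary only the $i$-th component, and write $[\,\cdot\,]$ for increments. The mean value theorem gives
$$0\le\big(\tfrac12+o(1)\big)\big[\|z_i\|_i^2\big]-\big(\tfrac{\mu_i}p+o(1)\big)\big[|z_i|_p^p\big]-\big(\tfrac\beta q+o(1)\big)\Big[\int\Pi(z)\Big].$$
The choices $z_i=u_i+\varepsilon\varphi$ and $z_i=(1\pm\varepsilon)u_i$ yield the hypotheses of Lemma 2. Hence $u\in\mathcal P_\beta$.

*Step 4: comparison with all of $\mathcal M_\beta$.* Let $z\in\mathcal M_\beta$ with $I(z)<E_\emptyset$. Then $s_i=\|z_i\|_i$ solves (10) for $v=\hat z$, and $\kappa|s|^2<E_\emptyset$. Hence $\tau\le C\beta<\tau_0$ for small $\beta$. Also $\tau>0$, since otherwise (S2) gives $s_i\ge\|w_i\|_i$ for all $i$.

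Let $T=\{i:s_i=s_i^-\}$. By (10), $\tau\le C\beta\tau^{|T|q/2}$, which forces $|T|\le m$ for small $\beta$. For $j\notin T$ we have $b_j>2\delta$. So $I(z)=J_T(b(\hat z),c(\hat z))\ge j_T$.

Since $j_\emptyset<E_\emptyset$, it follows that $\inf_{\mathcal M_\beta}I=\min_{|T|\le m}j_T$. By Steps 2 and 3, this value is attained by a positive radial solution. ∎

## References

[Am] H. Amann, *Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces*, SIAM Rev. 18 (1976), 620–709.

[BS] J. Busca, B. Sirakov, *Symmetry results for semilinear elliptic systems in the whole space*, J. Differential Equations 163 (2000), 41–56.

[BWW] T. Bartsch, Z.-Q. Wang, J. Wei, *Bound states for a coupled Schrödinger system*, J. Fixed Point Theory Appl. 2 (2007), 353–367.

[CGNT] S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, *Spectra of linearized operators for NLS solitary waves*, SIAM J. Math. Anal. 39 (2007/08), 1070–1111.

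[Da] E. N. Dancer, *On the indices of fixed points of mappings in cones and applications*, J. Math. Anal. Appl. 91 (1983), 131–151.

[FGS] H. Fan, L. Giaretto, N. Soave, *On a critical nonlinear Schrödinger system with K-wise interaction: the cooperative case*, arXiv:2611.25177 (2026).

[GS] L. Giaretto, N. Soave, *On least energy solutions for a nonlinear Schrödinger system with K-wise interaction*, Nonlinear Anal. 262 (2026), 113938; arXiv:2507.03480.

[Ik] N. Ikoma, *Uniqueness of positive solutions for a nonlinear elliptic system*, NoDEA 16 (2009), 555–567.

[Kw] M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989), 243–266.

[SWL] Y. Sun, S. Wu, Y. Long, *Combined effects of singular and superlinear nonlinearities in some singular boundary value problems*, J. Differential Equations 176 (2001), 511–531.

[Wu] S. Wu, *Generalization and sharpness of the power means inequality and their applications*, J. Math. Anal. Appl. 312 (2005), 637–652.
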